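\documentclass{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\nN}{\overline{N}}

\title{An exact high-dimensional Dirac's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimum codegree that forces a Steiner triple system in a large $3$-uniform hypergraph. For all sufficiently large $n\equiv 1,3\pmod 6$, codegree $\lfloor 3n/4\rfloor-1$ suffices and codegree $\lfloor 3n/4\rfloor-2$ does not. The same holds for transversal Steiner triple systems in a collection of hypergraphs. This proves a conjecture of Lee with the optimal additive constant; the best previous bound, due to Delcourt, Lesgourgues and Postle, was $(3/4+o(1))n$. More generally, we show that for minimum codegree at least $0.749n$ the only obstruction is a parity condition. We also lower the upper bound on the fractional threshold from $0.73$ to $5/7$.
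\end{abstract}

\section{Introduction}\label{sec:intro}

It follows from Dirac's theorem~\cite{Dirac} that a graph of even order $n$ and minimum degree at least $n/2$ has a perfect matching, and this bound cannot be lowered. A perfect matching partitions the vertices into edges. One dimension higher, a Steiner triple system partitions the pairs of vertices into triples. Motivated by this analogy, which is due to Linial~\cite{Linial}, Lee~\cite{Lee} asked the following.

\begin{question}\label{ques}
How large must the minimum codegree of an $n$-vertex $3$-uniform hypergraph be in order to force a spanning Steiner triple system?
\end{question}

\subsection{Combinatorial designs}

A \emph{Steiner triple system} ($STS$) on an $n$-set $V$ is a family of triples containing every pair of $V$ exactly once. It has $n(n-1)/6$ triples, and by Kirkman's theorem it exists exactly when $n\equiv1,3\pmod 6$. The existence of designs with general parameters was proved by Keevash~\cite{Keevash}, and later by Glock, K\"uhn, Lo and Osthus~\cite{GKLO} and by Delcourt and Postle~\cite{DPrefined}.

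Lee~\cite{Lee} showed that the answer to Question~\ref{ques} lies between $3n/4-O(1)$ and $0.88n$. Zheng~\cite{Zheng} improved the upper bound to $0.8579n$, and very recently Delcourt, Lesgourgues and Postle~\cite{DLP} reached $(3/4+o(1))n$. We answer the question exactly for all large $n$.

\begin{theorem}\label{thm:simple}
There is $n_0$ such that, if $n\ge n_0$ and $n\equiv1,3\pmod 6$, then every $n$-vertex $3$-uniform hypergraph with minimum codegree at least $\lfloor 3n/4\rfloor-1$ contains an $STS$. The bound is best possible for every such $n$.
\end{theorem}

\subsection{Transversals}

Like Lee, we work in the transversal setting of Joos and Kim~\cite{JoosKim}. Throughout, $N=n(n-1)/6$. Let $\calH=\{H_1,\dots,H_N\}$ be a collection of $3$-uniform hypergraphs on a common $n$-set $V$. We call the indices \emph{colors}. For $C\subseteq[N]$, a family $M$ of triples is \emph{$C$-rainbow} if there is a bijection $\phi:M\to C$ with $T\in H_{\phi(T)}$ for all $T\in M$. An $[N]$-rainbow $STS$ is called \emph{$\calH$-transversal}.

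\begin{conjecture}[Lee~{\cite[Conjecture 7.1]{Lee}}]\label{conj:lee}
For some absolute constant $c$ and all large $n\equiv1,3\pmod6$, an $\calH$-transversal $STS$ exists whenever each $H_i$ has minimum codegree at least $3n/4+c$.
\end{conjecture}

\subsection{Fractional relaxations}

The \emph{shadow} $H^{(2)}$ of a $3$-uniform hypergraph $H$ is the graph of pairs that lie in a triple of $H$. A \emph{perfect fractional $STS$} of $H$ gives nonnegative weights to the triples of $H$ so that the triples through each edge of $H^{(2)}$ have total weight $1$. Let $\delta_f(\ve)$ be the infimum of those $\delta$ for which such a weighting exists whenever $n$ is large, $\delta(H^{(2)})\ge(1-\ve)(n-1)$, and each edge of $H^{(2)}$ lies in at least $\delta(n-2)$ triples. Put $\delta_f^*=\lim_{\ve\to0}\delta_f(\ve)$.

The main theorem of~\cite{Lee} gives an $\calH$-transversal $STS$ at codegree $(\max\{3/4,\delta_f^*\}+o(1))n$. The three upper bounds quoted above all come from it, through the estimates $\delta_f^*\le(3+\sqrt{57})/12$ in~\cite{Lee}, $\delta_f^*<0.8579$ in~\cite{Zheng}, and $\delta_f^*\le0.73$ in~\cite{DLP}. No further improvement of $\delta_f^*$ can remove the error term in that theorem.

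\subsection{Our results}

Our main result confirms Conjecture~\ref{conj:lee}.

\begin{theorem}\label{thm:main}
There is $n_0$ such that the following holds for all $n\ge n_0$ with $n\equiv1,3\pmod6$. If $\calH=\{H_1,\dots,H_N\}$ is a collection of $3$-uniform hypergraphs on a common $n$-set, each with minimum codegree at least $\lfloor3n/4\rfloor-1$, then there is an $\calH$-transversal $STS$.
\end{theorem}

Sharpness comes from the construction of Lee~\cite[Proposition 1.7]{Lee}, once the part sizes are chosen carefully. Together with Theorem~\ref{thm:main} for $H_1=\dots=H_N$, the next proposition gives Theorem~\ref{thm:simple}.

\begin{proposition}\label{prop:lower}
For every $n\ge7$ with $n\equiv1,3\pmod6$, some $n$-vertex $3$-uniform hypergraph with minimum codegree at least $\lfloor3n/4\rfloor-2$ contains no $STS$.
\end{proposition}

\begin{proof}
Split $V$ into $V_0,V_1,V_2,V_3$ with $|V_1|=|V_2|=|V_3|=a$ and $|V_0|=a_0=n-3a$. If $n=4k+3$, take $a=k+1$. If $n=4k+1$, let $a$ be the odd one of $k$ and $k+1$. In both cases every part has size at most $\lceil n/4\rceil$, and $3a^2+a_0(n-1)/2$ is odd.

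For a triple $T$, let $g(T)$ be $|T\cap V_0|$ plus the number of pairs of $T$ joining two different parts among $V_1,V_2,V_3$. Let $H$ consist of the triples with $g(T)$ even. The missing triples are those of the types $V_0V_0V_0$, $V_0V_iV_i$ with $i\ge1$, and $V_1V_2V_3$. So the vertices that form a missing triple with a given pair all lie in one part, and every codegree is at least $n-2-\lceil n/4\rceil=\lfloor3n/4\rfloor-2$. The sum of $g$ over any $STS$ is $3a^2+a_0(n-1)/2$, which is odd. Hence no $STS$ lies in $H$.
\end{proof}

We show that obstructions of this kind are the only ones, even somewhat below $3n/4$. An \emph{octahedron} consists of three disjoint pairs $xx',yy',zz'$, called its \emph{opposite pairs}. Its \emph{faces} are the eight triples meeting all three pairs.

\begin{definition}
A set $B$ of triples of $V$ is \emph{even} if every octahedron on $V$ has an even number of faces in $B$. It is a \emph{parity barrier} if it is even and every $STS$ on $V$ has an odd number of triples in $B$.
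\end{definition}

\begin{theorem}\label{thm:parity}
There is $n_0$ such that the following holds for all $n\ge n_0$ with $n\equiv1,3\pmod6$. Let $\calH=\{H_1,\dots,H_N\}$ be a collection of $3$-uniform hypergraphs on a common $n$-set, each with minimum codegree at least $0.749n$. Then there is an $\calH$-transversal $STS$ if and only if no parity barrier is disjoint from $H_1\cup\dots\cup H_N$.
\end{theorem}

The proof needs fractional decompositions at some codegree below $3n/4$. The result of~\cite{DLP} would serve, but we give a short proof of a better bound, which makes no assumption on the shadow.

\begin{theorem}\label{thm:frac}
Let $H$ be an $n$-vertex $3$-uniform hypergraph in which every edge of $H^{(2)}$ lies in at least $5n/7$ triples. Then $H$ has a perfect fractional $STS$. In particular, $\delta_f(\ve)\le5/7<0.7143$ for all $\ve\in[0,1)$.
\end{theorem}

\paragraph{Proof sketch.}
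The outer frame is the refined absorption method of Delcourt and Postle~\cite{DPrefined}. We reserve a sparse random graph, cover everything else by means of a hypergraph matching theorem, and decompose what remains of the reserve with their omni-absorber. The triples produced in this last step come from a sparse family known in advance, but they need not belong to the host hypergraph. We therefore attach to each of them a small gadget that trades it for permitted triples.

Above codegree $(3/4+o(1))n$, any four pairs have many common neighbors and an octahedron serves as the gadget. At the exact threshold some triples have no usable gadget, and we call them \emph{blocked}. The main new observation (Lemma~\ref{lem:pair}) is that any two edge-disjoint blocked triples can be absorbed \emph{together}. Thus only the parity of the number of blocked triples matters. This parity can be corrected if some octahedron has an odd number of blocked faces, or if some color contains a blocked triple. Otherwise the blocked triples form an even set that is disjoint from every $H_i$. A separate exact argument (Lemma~\ref{lem:even}) shows that a nonempty even set has a pair of codegree at least $n/4$, which the hypothesis of Theorem~\ref{thm:main} rules out. Treating space and divisibility obstructions separately in this way follows the theory of hypergraph matchings developed in~\cite{KKM,KM}.

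\paragraph{Organization.}
Section~\ref{sec:prelim} collects notation and tools, and Section~\ref{sec:frac} proves Theorem~\ref{thm:frac}. Section~\ref{sec:abs} treats even sets and blocked triples. Section~\ref{sec:colors} contains the two lemmas that deal with colors. Theorems~\ref{thm:parity} and~\ref{thm:main} are proved in Section~\ref{sec:proof}, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notations}

Unless stated otherwise, graphs and $3$-graphs ($3$-uniform hypergraphs) have the vertex set $V$, where $|V|=n$. They are identified with their edge sets, and a triple is identified with the triangle it spans. Asymptotic notation refers to $n\to\infty$. For a graph $A$, we write $V(A)$ for its set of non-isolated vertices and $e(A)$ for its number of edges.

For a $3$-graph $H$ we put $N_H(xy)=\{z:xyz\in H\}$ and $d_H(xy)=|N_H(xy)|$. The minimum and maximum codegree are $\delta_2(H)$ and $\Delta_2(H)$. A \emph{packing} is a family of edge-disjoint triangles. An \emph{$H$-decomposition} of a graph $G$ is a packing $M\subseteq H$ with $M^{(2)}=G$. A graph is \emph{$K_3$-divisible} if all its degrees are even and its number of edges is a multiple of $3$.

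\subsection{Tools}

We use the following Chernoff bounds~\cite{JLR}. If $\xi$ is a sum of independent Bernoulli variables and has mean $\mu$, then $\Pr(|\xi-\mu|\ge\gamma\mu)\le2e^{-\gamma^2\mu/3}$ for $0<\gamma\le1$, and $\Pr(\xi\ge x)\le e^{-x}$ for $x\ge7\mu$. We also need four results from the literature, which we state in the special cases required here.

\begin{theorem}[Ehard, Glock and Joos~{\cite[Theorem 1.2]{EGJ}}]\label{thm:EGJ}
Let $\gamma=1/1600$ and let $\Delta$ be sufficiently large. Let $\calK$ be a $4$-uniform hypergraph with maximum degree at most $\Delta$ and at most $\exp(\Delta^{\gamma^2})$ edges, in which any two vertices lie in at most $\Delta^{1/2}$ edges. Suppose we are given at most $\exp(\Delta^{\gamma^2})$ functions $\omega:E(\calK)\to\mathbb R_{\ge0}$, each satisfying $\omega(E(\calK))\ge\Delta^{3/2}\max_e\omega(e)$. Then $\calK$ has a matching $M$ with $\omega(M)=(1\pm\Delta^{-\gamma})\,\omega(E(\calK))/\Delta$ for all of them.
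\end{theorem}

\begin{theorem}[Delcourt and Postle~{\cite[Refined Omni-Absorber Theorem]{DPrefined}}]\label{thm:omni}
There is a constant $K$ such that the following holds for large $n$. For every $X\subseteq K_n$ with $\Delta(X)\le n/K$, there are a graph $A\subseteq K_n\setminus X$ with $\Delta(A)\le K\max\{\Delta(X),\sqrt n\log n\}$ and a family $\calF$ of triangles of $X\cup A$ with these two properties. Every edge lies in at most $K$ members of $\calF$, and $L\cup A$ has an $\calF$-decomposition for every $K_3$-divisible $L\subseteq X$.
\end{theorem}

\begin{lemma}[Montgomery~{\cite[Lemma 10.7]{Mont}}]\label{lem:template}
For every sufficiently large $m$ there is a bipartite graph of maximum degree at most $100$, with classes $\Lambda$ and $Y\cup Y'$ where $|\Lambda|=3m$ and $|Y|=|Y'|=2m$, that has a perfect matching between $\Lambda$ and $Y\cup Y''$ for every $m$-subset $Y''\subseteq Y'$.
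\end{lemma}

The faces of an octahedron fall into two classes of four, each of which decomposes its twelve edges. The \emph{signed octahedron} gives weight $1$ to one class and weight $-1$ to the other.

\begin{theorem}[Graver and Jurkat~\cite{GJ}]\label{thm:GJ}
Let $n\ge6$. An integer weighting of the triples of $V$ in which the triples through each pair have total weight $0$ is an integer combination of signed octahedra.
\end{theorem}

\subsection{Greedy embeddings}

An \emph{$s$-obstacle} is a pair $(W,Z)$, where $W\subseteq V$ has size at most $s$ and $Z$ is a graph with $\Delta(Z)\le s$. Unions of obstacles are taken coordinatewise. A graph $A$ \emph{avoids $(W,Z)$ outside} a set $R\subseteq V$ if $A\cap Z=\emptyset$ and $V(A)\cap W\subseteq R$.

\begin{lemma}\label{lem:greedy}
Let $1\le d\le n$, $t\le dn$ and $s=200\sqrt{dn}$. Let $Z_0$ be a graph with $\Delta(Z_0)\le d$, and let $R_1,\dots,R_t\subseteq V$ be such that no vertex lies in more than $d$ of them. For each $j$, let $\calA_j$ be a family of graphs with at most $45$ edges, such that every $s$-obstacle is avoided outside $R_j$ by some member of $\calA_j$. Then we can choose $A_j\in\calA_j$ so that $Z_0,A_1,\dots,A_t$ are edge-disjoint and their union has maximum degree at most $s$.
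\end{lemma}

\begin{proof}
Choose the $A_j$ in order. At step $j$, let $Z=Z_0\cup A_1\cup\dots\cup A_{j-1}$, and let $W$ be the set of vertices that lie in $V(A_i)\setminus R_i$ for at least $\sqrt{dn}$ indices $i<j$. Pick $A_j$ avoiding $(W,Z)$ outside $R_j$. This is possible because at all times $|W|\le90t/\sqrt{dn}\le s$ and $\Delta(Z)\le d+45(d+\sqrt{dn}+1)\le s$.
\end{proof}

We call the $R_j$ \emph{root sets}. Note that $s=o(n)$ whenever $d=o(n)$.

\section{Fractional thresholds}\label{sec:frac}

We apply Farkas' lemma and let the positive edges of a dual solution pay for the negative ones, with each positive edge giving half of its weight to each end. This is the ``discharging in the dual'' approach of Delcourt and Postle~\cite{DPNW}, which was also used in~\cite{DLP}. The difference lies in how a negative edge divides its cost between its ends. We use a weighted average of the sorted and truncated weights at each end, which reduces the problem to one inequality in two variables.

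Define a continuous nondecreasing function $\rho:\mathbb R\to[0,1]$ by $\rho(q)=0$ for $q\le0$, $\rho(q)=1$ for $q\ge5/7$, and
\[
\rho(q)=\begin{cases}
8q/5&\text{if }0\le q\le5/21,\\
q+1/7&\text{if }5/21\le q\le10/21,\\
8q/5-1/7&\text{if }10/21\le q\le5/7.
\end{cases}
\]
Then $\rho(q)+\rho(5/7-q)=1$ for all $q$.

\begin{lemma}\label{lem:ineq}
If $p,\nu\ge0$ and $p+\nu\le1$, then $\nu\bigl(2\rho(p)-\rho(\nu-2/7)\bigr)\le p$.
\end{lemma}

\begin{proof}
If $\nu\le2/7$, then $\rho(p)\le8p/5$ bounds the left side by $32p/35$. Let $\nu>2/7$ and write $\beta=\rho(\nu-2/7)$. We must show that $2\rho(p)-p/\nu\le\beta$ for $0\le p\le1-\nu$. The left side is linear in $p$ on $[0,5/21]$ and convex on $[5/21,5/7]$, so it suffices to check $p=0$, $p=1-\nu$ and $p=5/21$. The first case is trivial. Since $\rho(1-\nu)=1-\beta$, the other two read
\[
\beta+\frac1{3\nu}\ge1\qquad\text{and}\qquad\beta+\frac5{21\nu}\ge\frac{16}{21}.
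\]
We have $\beta\ge\min\{8\nu/5-16/35,\ \nu-1/7\}$. By the AM--GM inequality, the first condition follows from $2\sqrt{8/15}>51/35$ and $2\sqrt{1/3}>8/7$. The second follows from $2\sqrt{8/21}>128/105$ and $2\sqrt{5/21}>19/21$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $G=H^{(2)}$, and let $w:G\to\mathbb R$ satisfy $w(xy)+w(xz)+w(yz)\ge0$ for all $xyz\in H$. By Farkas' lemma, it is enough to prove that $\sum_{e\in G}w(e)\ge0$.

Every $x\in V(G)$ has degree more than $5n/7$. For $0<t<5/7$, let $f_x(t)$ be the $\lceil tn\rceil$-th largest weight of an edge at $x$, counted with multiplicity. Consider an edge $xy$ with $w(xy)=-v<0$. Fewer than $tn$ vertices $z$ have $w(xz)>f_x(t)$, and fewer than $(5/7-t)n$ have $w(yz)>f_y(5/7-t)$. Some $z\in N_H(xy)$ is of neither kind, and therefore
\begin{equation}\label{eq:rank}
f_x(t)+f_y(5/7-t)\ge v .
\end{equation}

Let $\psi_v(a)=\max\{-v,\min\{a,2v\}\}$. This function is nondecreasing and satisfies $\psi_v(a)+\psi_v(v-a)=v$. Hence \eqref{eq:rank} gives $\psi_v(f_x(t))+\psi_v(f_y(5/7-t))\ge v$. We integrate this against the probability measure $d\rho(t)$, which is invariant under $t\mapsto5/7-t$, and obtain
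\begin{equation}\label{eq:share}
v\le\Phi_x(v)+\Phi_y(v),\qquad\text{where}\quad\Phi_x(v)=\int_0^{5/7}\psi_v(f_x(t))\,d\rho(t).
\end{equation}

For $\lambda>0$, let $p_x(\lambda)n$ be the number of edges at $x$ with weight above $2\lambda$, and let $\nu_x(\lambda)n$ be the number with weight below $-\lambda$. We have $f_x(t)>2\lambda$ exactly when $t\le p_x(\lambda)$, and the set of such $t$ has measure $\rho(p_x(\lambda))$. We have $f_x(t)<-\lambda$ whenever $t>1-\nu_x(\lambda)$, and the set of such $t$ has measure $1-\rho(1-\nu_x(\lambda))=\rho(\nu_x(\lambda)-2/7)$. Since $\psi_v(a)=\int_0^v(2\cdot\mathbf 1_{a>2\lambda}-\mathbf 1_{a<-\lambda})\,d\lambda$, it follows that
\[
\Phi_x(v)\le\int_0^v\Bigl(2\rho(p_x(\lambda))-\rho(\nu_x(\lambda)-2/7)\Bigr)d\lambda .
\]
Now sum \eqref{eq:share} over all negative edges and apply Lemma~\ref{lem:ineq}. This gives
\begin{align*}
\sum_{e:\,w(e)<0}|w(e)|
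&\le\sum_{x\in V(G)}\int_0^\infty n\,\nu_x(\lambda)\Bigl(2\rho(p_x(\lambda))-\rho(\nu_x(\lambda)-2/7)\Bigr)d\lambda\\
&\le\sum_{x\in V(G)}\int_0^\infty n\,p_x(\lambda)\,d\lambda
=\sum_{x\in V(G)}\ \sum_{y:\,w(xy)>0}\frac{w(xy)}2
=\sum_{e:\,w(e)>0}w(e).\qedhere
\end{align*}
\end{proof}

\section{Even sets and absorbers}\label{sec:abs}

\subsection{Even sets}

The following lemma is the source of the exact constant in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:even}
If $n\ge16$ and $B$ is a nonempty even set of triples, then $\Delta_2(B)\ge n/4$.
\end{lemma}

\begin{proof}
Let $b=\Delta_2(B)$ and suppose that $4b<n$. For distinct $x,x'$, let $\Gamma_{xx'}$ be the graph on $V\setminus\{x,x'\}$ in which $yz$ is an edge if exactly one of $xyz$ and $x'yz$ lies in $B$. Then
\begin{equation}\label{eq:deg}
d_{\Gamma_{xx'}}(y)\le d_B(xy)+d_B(x'y)-2\cdot\mathbf 1_{xx'y\in B}\le2b-2\cdot\mathbf 1_{xx'y\in B}.
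\end{equation}
As $B$ is even, every $4$-cycle on $V\setminus\{x,x'\}$ contains an even number of edges of $\Gamma_{xx'}$. So the numbers of edges of $\Gamma_{xx'}$ spanned by two triples with a common pair have the same parity, and hence this parity is the same for all triples. If it is even, then $\Gamma_{xx'}$ is a complete bipartite graph. If it is odd, then $\Gamma_{xx'}$ is a disjoint union of two cliques. In both cases one of the two parts may be empty.

Call $x$ and $x'$ \emph{twins} if $\Gamma_{xx'}$ has no edge, that is, if swapping them is an automorphism of $B$. This defines an equivalence relation. Suppose that a class $U$ has at least $b+3$ vertices. No triple of $B$ meets $U$, because $xyz\in B$ with $x\in U$ would give $d_B(yz)\ge|U|-2>b$. But then a triple of $B$ and three vertices of $U$ form an octahedron with exactly one face in $B$, which is impossible. So every class has at most $b+2<n/2$ vertices, and there are three vertices $x,x',x''$ no two of which are twins.

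Each pair in $V\setminus\{x,x',x''\}$ lies in an even number of the graphs $\Gamma_{xx'},\Gamma_{xx''},\Gamma_{x'x''}$. Hence these graphs cannot all have odd parity on a triple. We may therefore assume that $\Gamma_{xx'}$ is complete bipartite, with nonempty parts $Y_1$ and $Y_2$.

Next we show that $d_B(xx')>0$. The graph $\Gamma_{xx''}$ has an edge and has maximum degree at most $2b$. Whichever of the two forms it takes, each of its parts has at most $2b+1$ vertices, and so at least $n-3-2b$ vertices. Thus its minimum degree is at least $n-4-2b$. By \eqref{eq:deg}, the degree of $x'$ in $\Gamma_{xx''}$ is at most $d_B(xx')+b$. Hence $d_B(xx')\ge n-4-3b>0$.

Choose $y\in N_B(xx')$, say $y\in Y_1$. Applying \eqref{eq:deg} to $y$ and to a vertex of $Y_2$ gives $|Y_2|\le2b-2$ and $|Y_1|\le2b$. So $n-2\le4b-2$, a contradiction.
\end{proof}

\subsection{Blocked triples}\label{subsec:blocked}

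In this subsection $n$ is large, $\sigma=n/10^5$, and $H$ is a fixed $3$-graph with $\delta_2(H)\ge0.748n$. We write $\nN(xy)=V\setminus N_H(xy)$, so that $|\nN(xy)|\le0.252n$.

An \emph{absorber} for a graph $F$ is a graph $A$, edge-disjoint from $F$, such that both $A$ and $A\cup F$ have $H$-decompositions. When we say that an absorber for $F$ avoids an obstacle, we mean that it does so outside $V(F)$.

\begin{definition}
Let $j\in[5]$. A \emph{$j$-witness} for a triple $T$ is a $(6-j)\sigma$-obstacle that is avoided by no absorber for $T$ with at most $9j$ edges. We call $T$ \emph{$j$-blocked} if it has a $j$-witness.
\end{definition}

For $j\ge2$, a $j$-blocked triple is also $(j-1)$-blocked. A triple of $H$ is never blocked, since the empty graph is an absorber for it.

Let $T=xyz$, with its vertices in this order. We call $(x',y',z')$ a \emph{link} from $T$ to $P=x'yz'$ if $xx',yy',zz'$ are the opposite pairs of an octahedron whose six faces other than $T$ and $P$ lie in $H$. Note that $P$ keeps the middle vertex of $T$. The \emph{link graph} $J$ consists of the six edges of the octahedron outside $T\cup P$. It is an absorber for $T\cup P$, because of the $H$-decompositions
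\begin{equation}\label{eq:link}
\{x'y'z,\ xy'z'\}\ \text{ of }J\qquad\text{and}\qquad\{x'yz,\ xy'z,\ xyz',\ x'y'z'\}\ \text{ of }T\cup J\cup P.
\end{equation}
The link \emph{avoids} $(W,Z)$ if $x',y',z'\notin W$ and $J\cup P$ has no edge in $Z$.

\begin{lemma}\label{lem:inherit}
Let $2\le j\le5$. If a link from $T$ to $P$ avoids a $j$-witness for $T$, then $P$ is $(j-1)$-blocked.
\end{lemma}

\begin{proof}
Let $(W,Z)$ be the witness and let $J$ be the link graph. Adding the six vertices and twelve edges of the octahedron to $(W,Z)$ gives a $(7-j)\sigma$-obstacle. Suppose that it is avoided by an absorber $A$ for $P$ with at most $9(j-1)$ edges. The graph $A\cup P\cup J$ has at most $9j$ edges, is edge-disjoint from $T$, and avoids $(W,Z)$ outside $V(T)$. It splits into $A\cup P$ and $J$, while its union with $T$ splits into $A$ and $T\cup J\cup P$. By \eqref{eq:link} it is an absorber for $T$, a contradiction.
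\end{proof}

The next lemma says that a blocked triple has many links. This is where we use that the codegree is close to $3n/4$.

\begin{lemma}\label{lem:links}
Let $T=xyz$ be $1$-blocked and let $(W,Z)$ be a $10\sigma$-obstacle. All but at most $0.26n$ vertices $x'$ are \emph{good} for $T$, in the following sense. There are at least $0.4n$ vertices $y'$ such that, for at least $0.24n$ vertices $z'\in\nN(x'y)$, the triple $(x',y',z')$ is a link from $T$ that avoids $(W,Z)$.
\end{lemma}

\begin{proof}
Enlarge $(W,Z)$ by a $1$-witness for $T$, which makes it a $15\sigma$-obstacle. We choose $x',y',z'$ in turn. A candidate is \emph{fresh} if it lies outside $W$ and is neither equal nor $Z$-adjacent to any of $x,y,z$ or to a vertex chosen earlier. At each stage at most $15\sigma+5(15\sigma+1)\le0.001n$ vertices are not fresh.

Let $x'\in N_H(yz)$ be fresh, which excludes at most $0.253n$ vertices. Let $y'\in N_H(xz)\cap N_H(x'z)$ be fresh, for which there are at least $0.495n$ choices. The faces $x'yz$, $xy'z$ and $x'y'z$ lie in $H$. Consider the four sets
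\[
\nN(x'y),\qquad\nN(xy),\qquad\nN(xy'),\qquad\nN(x'y').
\]
If a fresh vertex $z'$ belonged to none of them, then all seven faces other than $T$ would lie in $H$. The nine edges of the octahedron outside $T$ would then form an absorber for $T$ avoiding the witness. So every fresh vertex lies in one of the four sets. The last three sets contain at most $0.756n$ vertices in total, and hence at least $0.243n$ fresh vertices $z'$ lie in the first set only. Each of them gives a link as required.
\end{proof}

\begin{lemma}\label{lem:token}
If some triple is $5$-blocked, then for every $\sigma$-obstacle $(W,Z)$ there is a $3$-blocked triple with no vertex in $W$ and no edge in $Z$.
\end{lemma}

\begin{proof}
Let $xyz$ be $5$-blocked. By Lemmas~\ref{lem:links} and~\ref{lem:inherit}, there is a link avoiding $(W,Z)$ from $xyz$ to a $4$-blocked triple $x'yz'$. Reorder this triple so that $x'$ is in the middle, and repeat. The resulting $3$-blocked triple has the required properties.
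\end{proof}

We can now absorb blocked triples in pairs.

\begin{lemma}\label{lem:pair}
Let $T_1$ and $T_2$ be edge-disjoint $3$-blocked triples. Then every $\sigma$-obstacle is avoided by an absorber for $T_1\cup T_2$ with $42$ edges.
\end{lemma}

\begin{proof}
We join $T_1$ to $T_2$ by five links, in three steps. In each step we apply Lemma~\ref{lem:links} to the union of the given obstacle and the witnesses named in that step. We also add to the vertex set of this obstacle all vertices of $T_1$, of $T_2$ and of the earlier steps. The result is always a $10\sigma$-obstacle.

\emph{Step 1.} Order $T_1$ so that its middle vertex is not in $T_2$. Take a link from $T_1$ to a triple $P_0$, avoiding a $3$-witness for $T_1$. Then $P_0$ is vertex-disjoint from $T_2$, and it is $2$-blocked by Lemma~\ref{lem:inherit}.

\emph{Step 2.} Order $P_0$ and $T_2$ arbitrarily, and include a $2$-witness for each in the obstacle. Choose a vertex $u$ that is good for both. Take links $(u,y_1',z_1')$ from $P_0$ to $P_1$ and $(u,y_2',z_2')$ from $T_2$ to $P_2$, with $y_1',z_1',y_2',z_2'$ distinct. Then $P_1$ and $P_2$ are $1$-blocked, and $u$ is their only common vertex.

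\emph{Step 3.} Order $P_1$ and $P_2$ so that $u$ is the middle vertex of both. Choose $x'$ that is good for both, and then distinct vertices $y_3'$ for $P_1$ and $y_4'$ for $P_2$ as in Lemma~\ref{lem:links}. The two sets of suitable vertices $z'$ each have size at least $0.24n$, and both lie in $\nN(x'u)$, which has size at most $0.252n$. So they have a common element $z'$. We obtain links from $P_1$ and from $P_2$ to the same triple $P_3=x'uz'$.

In the sequence
\[
T_1,\ P_0,\ P_1,\ P_3,\ P_2,\ T_2,
\]
any two consecutive triples are joined by a link graph. The six triples and five link graphs are edge-disjoint. Indeed, every edge added in a step contains a vertex that is new in that step, the two octahedra of Step~2 share only the vertex $u$, and those of Step~3 share only the vertices of $P_3$.

Let $A$ be the union of $P_0,P_1,P_2,P_3$ and the five link graphs. It has $42$ edges and avoids the given obstacle outside $V(T_1\cup T_2)$. To decompose $A$, apply \eqref{eq:link} to the pairs $(P_0,P_1)$ and $(P_3,P_2)$ together with their link graphs, and decompose the other link graphs on their own. To decompose $A\cup T_1\cup T_2$, do the same with the pairs $(T_1,P_0)$, $(P_1,P_3)$ and $(P_2,T_2)$.
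\end{proof}

\section{Color absorbers and approximate transversals}\label{sec:colors}

\subsection{Color absorbers}

Absorbers for colors were used in transversal problems by Montgomery, M\"uyesser and Pehova~\cite{MMP}. We need a version in which the flexible colors are prescribed in advance, and we derive it from Lemma~\ref{lem:template}.

\begin{lemma}\label{lem:color}
Let $0\le r\le m=o(n^2)$ with $m\to\infty$, and suppose that $\delta_2(H_i)\ge0.74n$ for all $i\in[N]$. Let $C$ be a set of $m+r$ colors, let $i^*$ be a color outside $C$, and let $Z_0$ be a graph with $\Delta(Z_0)=o(n)$. Then there are a packing $M$ in $K_n\setminus Z_0$ with $\Delta(M^{(2)})=o(n)$ and a set of colors $C_0$ disjoint from $C\cup\{i^*\}$, such that $M$ is $(C_0\cup C')$-rainbow for every $m$-subset $C'\subseteq C$.
\end{lemma}

\begin{proof}
Take the graph of Lemma~\ref{lem:template}. Identify $C$ with a subset of $Y'$ and delete the rest of $Y'$. Identify $Y$ with $2m$ colors outside $C\cup\{i^*\}$. For each $u\in\Lambda$, with neighbors $c_1,\dots,c_\ell$ say, choose $\ell-1$ colors $a_1,\dots,a_{\ell-1}$ that are different from $i^*$ and are used for nothing else. We want triples $T_{u,1},\dots,T_{u,\ell}$ with
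\[
T_{u,j}\in H_{c_j}\cap H_{a_{j-1}}\cap H_{a_j},
\]
where the terms with $a_0$ and $a_\ell$ are omitted. Let $C_0$ consist of $Y$ and all the colors $a_j$. At most $300m=o(n^2)$ triples and $O(m)$ colors are involved.

The intersection of any three of the $H_i$ has minimum codegree at least $0.22n$. So for every $o(n)$-obstacle $(W,Z)$, it contains a triple with no vertex in $W$ and no edge in $Z$. By Lemma~\ref{lem:greedy} with empty root sets, the triples $T_{u,j}$ can be chosen to form a packing $M$ in $K_n\setminus Z_0$ with $\Delta(M^{(2)})=o(n)$.

Given $C'$, match $\Lambda$ to $Y\cup C'$. If $u$ is matched to $c_k$, give $T_{u,j}$ the color $a_j$ for $j<k$, the color $c_k$ for $j=k$, and the color $a_{j-1}$ for $j>k$. Each color of $C_0\cup C'$ is used exactly once.
\end{proof}

\subsection{Approximate transversals}

The next proof borrows two devices from Lee~\cite{Lee}. We average many fractional solutions to make all weights small, and we encode the colors as vertices of a $4$-uniform hypergraph. Put $\tau=1/4000$.

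\begin{lemma}\label{lem:nibble}
Let $n$ be large, let $G$ be a graph with $\delta(G)\ge0.99n$, and let $t=\lceil e(G)/3\rceil$. Let $F_1,\dots,F_t$ be $3$-graphs with $\delta_2(F_i)\ge0.74n$. Then $G$ has a packing $Q$ whose triples belong to $F_i$ for distinct indices $i$, such that $\Delta(G\setminus Q^{(2)})\le n^{1-\tau}$ and at most $n^{2-\tau}$ indices are unused.
\end{lemma}

\begin{proof}
Fix $i$ and keep only those triples of $F_i$ that are triangles of $G$. Every edge of $G$ lies in at least $0.72n$ of them. Repeat the following $k=\lfloor\sqrt n/200\rfloor$ times: take a perfect fractional $STS$ from Theorem~\ref{thm:frac}, and delete all triples of weight above $n^{-1/2}$. An edge loses at most $\sqrt n$ triples in each round, so it always keeps at least $0.715n>5n/7$ of them and the theorem continues to apply. Let $\phi_i$ be the average of the $k$ weightings. A triple has weight above $n^{-1/2}$ in at most one round, so $\phi_i\le n^{-1/2}+1/k\le300n^{-1/2}$.

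Let $D=\sqrt n$. Form a random $4$-uniform hypergraph $\calK$ on the vertex set $E(G)\cup[t]$ by including each set $\{xy,xz,yz,i\}$ independently with probability $D\phi_i(xyz)/t$. An edge of $G$ has expected degree $D$ in $\calK$, and an index has expected degree $De(G)/(3t)=(1\pm1/t)D$. Any two vertices of $\calK$ have expected codegree at most $300$. By the Chernoff bounds, we can fix $\calK$ with all degrees $(1\pm D^{-1/3})D$ and all codegrees at most $D^{1/2}$.

For $v\in V$ and an edge of $\calK$, let $\omega_v$ count the pairs in this edge that contain $v$. Then $\omega_v\le2$ and $\omega_v(E(\calK))\ge(1-D^{-1/3})D\,d_G(v)$. Apply Theorem~\ref{thm:EGJ} to these $n$ functions with $\Delta=(1+D^{-1/3})D$. The resulting matching corresponds to a packing $Q$ with distinct indices, which covers at least $(1-2n^{-1/3200})d_G(v)$ edges at every vertex $v$. Hence $\Delta(G\setminus Q^{(2)})\le n^{1-\tau}$, and $t-|Q|\le1+e(G\setminus Q^{(2)})/3\le n^{2-\tau}$.
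\end{proof}

\section{Proof of Theorems~\ref{thm:parity} and~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Every $STS$ meets every parity barrier, so the stated condition is necessary. Assume now that no parity barrier is disjoint from $H_1\cup\dots\cup H_N$. Put
\[
p=\frac1{\log n},\qquad r=\Bigl\lfloor\frac{n^2}{(\log n)^{1/2}}\Bigr\rfloor,\qquad m=\Bigl\lfloor\frac{n^2}{(\log n)^{1/4}}\Bigr\rfloor .
\]
Fix a set $C^+$ of $m+r+1$ colors. Let $H$ consist of the triples that lie in $H_i$ for more than $r$ colors $i\in C^+$. For every pair $e$ we have $0.749n|C^+|\le d_H(e)|C^+|+rn$, and so $\delta_2(H)\ge0.748n$. From now on, absorbers and blocked triples are taken with respect to $H$. Let $B$ be the set of $5$-blocked triples, and recall that $B\cap H=\emptyset$.

\medskip\noindent\textbf{$\bullet$ Choosing a parity switch.}
We define a small graph $S$, distinguishing three cases.
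\begin{enumerate}
\item[(a)] $B$ is not even. Let $S$ be the edge set of an octahedron with an odd number of faces in $B$.
\item[(b)] $B$ is even and some $H_{i^*}$ contains a triple $T'\in B$. Choose $T''\in H_{i^*}\cap H$ vertex-disjoint from $T'$, and let $S=T'\cup T''$. Note that $T''\notin B$.
\item[(c)] $B$ is even and disjoint from every $H_i$. Let $S=\emptyset$. By our assumption, $B$ is not a parity barrier.
\end{enumerate}
In cases (a) and (c), let $i^*$ be an arbitrary color. Choose $C\subseteq C^+\setminus\{i^*\}$ of size $m+r$. Every triple of $H$ lies in $H_i$ for at least $r$ colors $i\in C$.

\medskip\noindent\textbf{$\bullet$ Placing the reserve and the absorbers.}
Form $X\subseteq K_n\setminus S$ by including each edge independently with probability $p$. By the Chernoff bounds, we can fix $X$ with $\Delta(X)\le2pn$ such that, for every pair $xy$ and every $F\in\{H,H_1,\dots,H_N\}$,
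\begin{equation}\label{eq:reserve}
|\{z\in N_F(xy):xz,yz\in X\}|\ge p^2n/2 .
\end{equation}
Apply Theorem~\ref{thm:omni} to $X\cup S$ to obtain $A$ and $\calF$, and let $\calF'$ consist of $\calF$ and the triangles of $S$. Then $\Delta(X\cup S\cup A)=O(pn)$, and every vertex lies in $O(pn)$ members of $\calF'$.

Let $T_1,\dots,T_k$ be the members of $\calF'\cap B$, so that $k=O(pn^2)$. If $k>0$, use Lemmas~\ref{lem:token} and~\ref{lem:greedy} to find $3$-blocked triples $U_1,\dots,U_k$ that are edge-disjoint from each other and from $X\cup S\cup A$, and whose union has maximum degree $o(n)$. We call them \emph{tokens}. Next we choose an absorber with at most $45$ edges for each of the following graphs:
\[
T\quad(T\in\calF'\setminus B),\qquad T_j\cup U_j\quad(j\le k),\qquad U_j\cup T_{j+1}\ \text{ and }\ U_j\cup U_{j+1}\quad(j<k).
\]
Each of these graphs has such an absorber avoiding any given $\sigma$-obstacle. For the first kind this is the definition of $B$, and for the others it is Lemma~\ref{lem:pair}. Every vertex lies in $o(n)$ of the listed graphs. So by Lemma~\ref{lem:greedy}, we can choose the absorbers edge-disjoint from each other, from the tokens and from $X\cup S\cup A$, with maximum degree $o(n)$ in total. Let $A^*$ be the union of all these absorbers and all tokens.

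\begin{claim}\label{clm:absorb}
If $\calQ\subseteq\calF'$ is a packing and $|\calQ\cap B|+k$ is even, then $\calQ^{(2)}\cup A^*$ has an $H$-decomposition.
\end{claim}

\begin{proof}
We use the interleaving device behind the robustly matchable hypergraphs of~\cite{DPrefined}. From the list $T_1,U_1,T_2,U_2,\dots,T_k,U_k$, delete every $T_j$ that is not in $\calQ$. An even number of triples remain, and we split them into consecutive pairs. Each pair has the form $(T_j,U_j)$, $(U_j,T_{j+1})$ or $(U_j,U_{j+1})$, so we can decompose it together with its absorber. We also decompose each $T\in\calQ\setminus B$ together with its absorber. Every other absorber is decomposed on its own.
\end{proof}

The graph $Z_0=X\cup S\cup A\cup A^*$ has maximum degree $o(n)$, and $e(Z_0)=O(pn^2)=o(r)$. Apply Lemma~\ref{lem:color} to $Z_0$, $C$ and $i^*$ to obtain a packing $M$ and a set of colors $C_0$. Note that $|M|=|C_0|+m$.

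\medskip\noindent\textbf{$\bullet$ Covering down to the reserve.}
Let $I=[N]\setminus(C\cup C_0)$, except that in case (b) we also remove $i^*$ from $I$. Let $G=K_n\setminus(Z_0\cup M^{(2)})$. Then $\delta(G)=n-o(n)$, and
\[
\frac{e(G)}3=N-|C_0|-m-\frac{e(Z_0)}3\ge N-|C_0|-m-r\ge|I| .
\]
Apply Lemma~\ref{lem:nibble} to $G$, using the hypergraphs $H_i$ with $i\in I$ and $\lceil e(G)/3\rceil-|I|$ copies of $H$. This leaves an uncovered graph $G'$ with $\Delta(G')\le n^{1-\tau}$ and a set $I'\subseteq I$ of at most $n^{2-\tau}$ unused colors.

For each edge $xy\in G'$ we want a path $xzy$ in $X$ with $xyz\in H$, and for each $i\in I'$ we want a triangle of $X$ that belongs to $H_i$. Apply Lemma~\ref{lem:greedy} with $d=2n^{1-\tau}$, with root sets $\{x,y\}$ for the paths and empty root sets for the triangles. Here $s=O(n^{1-\tau/2})=o(p^2n)$. By \eqref{eq:reserve}, which also gives $\delta(X)\ge p^2n/2$, both kinds of graph can be found avoiding any $s$-obstacle. Hence all of them can be chosen edge-disjoint.

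Altogether we now have a packing $Q$ that covers exactly $G$ and a part of $X$. It consists of an $I$-rainbow family and some triples of $H$.

\medskip\noindent\textbf{$\bullet$ Absorbing the remaining edges.}
Let $L=X\setminus Q^{(2)}$. The graph $K_n$ is the edge-disjoint union of $L$ and the graphs $Q^{(2)}$, $M^{(2)}$, $S$, $A$ and $A^*$. Each of the last five can be decomposed into triangles; for $A$, apply Theorem~\ref{thm:omni} to the empty subgraph. So $L$ is $K_3$-divisible, and $L\cup A$ has an $\calF$-decomposition $\calQ_0$. We extend $\calQ_0$ to a packing $\calQ\subseteq\calF'$ for which $|\calQ\cap B|+k$ is even.

In case (a), the two classes of faces of the octahedron both decompose $S$, and their numbers of triples in $B$ have different parities. We add to $\calQ_0$ the class that gives the right parity.

In case (b), exactly one of $T'$ and $T''$ lies in $B$. We add to $\calQ_0$ the one that gives the right parity, and we assign the color $i^*$ to the other.

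In case (c), we take $\calQ=\calQ_0$ and check that the parity is already right. This is trivial if $B=\emptyset$. In general, since $B$ is even, Theorem~\ref{thm:GJ} shows that the number of triples in $B$ has the same parity for all triangle decompositions of a given graph. As $B$ is not a parity barrier, every $STS$ on $V$ has an even number of triples in $B$. Moreover, every token $U_j$ lies in $B$. To see this, consider the union of $T_j\cup U_j$ and its absorber. It has one decomposition inside $H$, and another that consists of $T_j$, $U_j$ and triples of $H$, where $T_j\in B$. Now $Q$, $M$, $\calQ_0$, the tokens and the $H$-decompositions of the absorbers together form an $STS$. Since $B$ is disjoint from every $H_i$, this $STS$ has exactly $|\calQ_0\cap B|+k$ triples in $B$. So this number is even.

In each case, Claim~\ref{clm:absorb} gives an $H$-decomposition of $\calQ^{(2)}\cup A^*$. Together with $Q$ and $M$, and with the triple of color $i^*$ in case (b), it forms an $STS$ on $V$.

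\medskip\noindent\textbf{$\bullet$ Absorbing the remaining colors.}
Every color outside $C\cup C_0$ has now been assigned to exactly one triple, and these triples lie outside $M$. All other triples outside $M$ belong to $H$, and their number is $|C\cup C_0|-|M|=r$. Each of them lies in $H_i$ for at least $r$ colors $i\in C$, so we can greedily give them distinct colors from $C$. Let $C'$ be the set of the $m$ colors of $C$ that remain. The packing $M$ is $(C_0\cup C')$-rainbow, and hence our $STS$ is $\calH$-transversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is no $\calH$-transversal $STS$. By Theorem~\ref{thm:parity}, some parity barrier $B$ is disjoint from $H_1$. Since an $STS$ on $V$ exists, $B$ is nonempty. By Lemma~\ref{lem:even}, some pair $e$ has $d_B(e)\ge\lceil n/4\rceil$. Then
\[
d_{H_1}(e)\le n-2-\lceil n/4\rceil=\lfloor3n/4\rfloor-2,
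\]
a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The last proof uses the exact codegree bound for only one color. Thus Theorem~\ref{thm:main} remains true if one hypergraph has minimum codegree at least $\lfloor3n/4\rfloor-1$ and all the others have minimum codegree at least $0.749n$.

We have not determined the fractional threshold. The known tripartite construction (see~\cite{DLP}) gives a lower bound. Split $V$ into three equal parts and take all triples that miss at least one part. Give weight $2$ to the pairs inside the parts and weight $-1$ to all other pairs. Every chosen triple has nonnegative weight while the total weight is $-n$, so there is no perfect fractional $STS$. Hence $2/3\le\delta_f^*\le5/7$. We also made no attempt to optimize the constant $0.749$ in Theorem~\ref{thm:parity}.

\begin{question}
Is $\delta_f^*=2/3$? Does Theorem~\ref{thm:parity} hold for minimum codegree $(2/3+o(1))n$?
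\end{question}

Finally, Lee~\cite{Lee} also conjectured that, for $n\equiv3\pmod6$, codegree $3n/4+O(1)$ forces a resolvable $STS$, and even a transversal one. Our absorbers do not respect parallel classes, so these two conjectures are not settled here.

\end{document}
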